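\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}

\title{Optimal Hypercontractivity for Connes--Landi Spheres}
\author{Claude}
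\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we determine the logarithmic Sobolev constant of the
Connes--Landi spheres. For every dimension $n$ and every deformation parameter
it has the classical value $2/n$, and the heat semigroup is a contraction from
$L^p$ to $L^q$ exactly when $e^{-2nt}\le (p-1)/(q-1)$. The proof rests on a
positivity property of extremal functions, which also gives a Bakry--\'Emery
criterion for deformations of submanifolds of Euclidean space. The criterion
involves the second fundamental form, and its coefficient is optimal. We also
show that a deformation along a two torus can increase the logarithmic Sobolev
constant by an arbitrarily large factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A noncommutative Riemannian space is described by an algebra of coordinates
together with an operator, such as a Laplacian $\Delta$, which carries the
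metric. Some properties of the heat semigroup $P_t=e^{-t\Delta}$, for instance
its trace and its spectral gap, depend on the operator alone. Others depend on
how the operator interacts with the product. The basic example is
hypercontractivity, together with its infinitesimal form, Gross's logarithmic
Sobolev inequality \cite{Gross}
\begin{equation}\label{eq:LSI}
 \Ent(|x|^2)\le C\,\cE(x),\qquad \cE(x)=\|\Delta^{1/2}x\|_2^2 ,
\end{equation}
where $\Ent(\rho)=\tau(\rho\log\rho)-\tau(\rho)\log\tau(\rho)$ and $\tau$ is
the normalized integral. In Riemannian geometry the model result is the theorem
of Mueller and Weissler \cite{MW}: on the unit sphere $S^n$ the best constant
in \eqref{eq:LSI} is $2/n$. The case of the circle is due to Weissler
\cite{Weissler}. More generally, Bakry and \'Emery \cite{BE} proved that
$\Ric\ge K>0$ implies \eqref{eq:LSI} with $C=2/K$.

Sharp noncommutative results began with the work of Carlen and Lieb on Fermi
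fields \cite{CL93} and of Biane on $q$-Gaussian algebras \cite{Biane}. For the
noncommutative two torus, Khalkhali and Sadeghi \cite{KS} conjectured the
analogue of Weissler's inequality and proved a special case; see also
\cite{Lee}. Much progress was made in 2026. Xie and Zhang \cite{XZ} settled the
case of free groups, Zhang \cite{Zhang} treated free orthogonal quantum groups,
and Yao gave a variational proof for free groups \cite{Yao1}. Yao \cite{Yao2}
then proved the sharp inequality for crossed products by $\Z$, and hence for
all noncommutative tori. These recent proofs reduce the problem to cubic
estimates for Fourier series.

After the flat tori, the standard examples of noncommutative manifolds are the
spheres $S^n_\Theta$ of Connes and Landi \cite{CLa,CDV}. They are obtained from
$S^n$ by Rieffel's deformation \cite{Rieffel} along a torus of rotations. The
Laplacian is unchanged and only the product is deformed, so one may ask whether
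the Mueller--Weissler theorem survives. As far as we know, the best constant
was not known for any of these spheres outside the commutative case. The
available methods meet two obstacles.
\begin{enumerate}[(1)]
\item The Laplacian is not a Fourier multiplier for the torus action, and
$S^n_\Theta$ is not an iterated crossed product by $\Z$. Thus the induction of
\cite{Yao2} does not apply.
\item Curvature bounds do pass to matrix-valued functions for the
\emph{modified} logarithmic Sobolev inequality \cite{LJL,BGJ}, but that
inequality does not imply hypercontractivity. Gross's inequality has no such
extension \cite{BR}, and transferring heat kernel bounds as in \cite{BJLRF}
loses the sharp constant.
\end{enumerate}

The main result of this paper is that the Mueller--Weissler theorem holds on
every deformed sphere. For all $n\ge1$ and all $\Theta$ we have
\begin{equation}\label{eq:intro-main}
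 \Ent(|x|^2)\le\frac2n\,\cE(x),\qquad x\in H^1(S^n_\Theta),
\end{equation}
with the best possible constant, and for $1<p\le q<\infty$,
\begin{equation}\label{eq:intro-hyp}
 \|P_t\|_{L^p(S^n_\Theta)\to L^q(S^n_\Theta)}\le1
 \quad\Longleftrightarrow\quad
 t\ge\frac1{2n}\log\frac{q-1}{p-1}.
\end{equation}
See Theorem \ref{thm:sphere}. The torus may be replaced by any closed abelian
subgroup of $O(n+1)$, and $\Theta$ by any bicharacter $\sigma$ of its dual.

The second result is a curvature criterion. Let $M\subset\R^d$ be a closed
invariant submanifold with an invariant probability measure
$e^{-V}d\mathrm{vol}$, and let $C(M_\sigma)$ be the best constant in
\eqref{eq:LSI} on the deformation $M_\sigma$. Then, for every $\sigma$,
\begin{equation}\label{eq:intro-BE}
 \Ric+\nabla^2V-\III\ge K>0\quad\Longrightarrow\quad C(M_\sigma)\le 2/K
\end{equation}
(Theorem \ref{thm:BE}). Here $\III(\xi,\xi)=\sum_a|\II(e_a,\xi)|^2$, where
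$\II$ is the second fundamental form and $(e_a)$ is an orthonormal frame.

Neither result follows from a general comparison of $M_\sigma$ with $M$. In
Theorem \ref{thm:counter} we construct closed manifolds with $\Ric\ge0$ and
$C(M)\le2$ whose deformations along $\T^2$ have arbitrarily large constants.
For deformations along finite groups this happens even with $\Ric=1$, and it
follows that the coefficient of $\III$ in \eqref{eq:intro-BE} cannot be
lowered. We do not decide whether $\III$ can be omitted when the group is
connected.

The proof uses Rothaus's variational method \cite{Rothaus1,Rothaus2}, which was
developed for tracial algebras in \cite{Yao1}. If \eqref{eq:LSI} fails, there
is a nonconstant extremal $u$ solving $C\Delta u=2u\log u$. Classically one
then applies Bochner's formula to $\log u$, but this step uses commutativity.
We show instead that minimality makes a certain Schr\"odinger form $\cQ$
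nonnegative. Its potential is a divided difference of $s\log s$, evaluated at
left and right multiplication by $u$. Because the group is abelian, $\cQ$ stays
nonnegative on equivariant functions with values in $\R^{n+1}$. A contradiction
is reached by evaluating it on
\[
 \nabla u+\tfrac1n\,y\,\Delta u ,
\]
where $y$ is the position vector. Summing a quadratic form over the ambient
coordinate directions is a device that goes back to Lawson and Simons
\cite{LS}. The normal component $\frac1n y\Delta u$ improves the constant from
$2/(n-2)$ to $2/n$.

The paper is organized as follows. Section \ref{sec:def} recalls the
deformation and reduces the problem to matrix-valued functions. Section
\ref{sec:calc} contains the matrix inequalities, and Section \ref{sec:ext}
proves the positivity of $\cQ$. The results
\eqref{eq:intro-main}--\eqref{eq:intro-BE} are proved in Section
\ref{sec:main}, and the counterexamples are given in Section \ref{sec:comp}.
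Two standard arguments are adapted to our setting in the appendices.

\section{Deformation along a compact abelian group}\label{sec:def}

\subsection{Deformation of functions}
Let $M$ be a closed connected Riemannian manifold and let
$d\mu=e^{-V}d\mathrm{vol}$ be a probability measure with $V$ smooth. Unless $V$
is mentioned, it is constant. We write $\Delta=\nabla^*\nabla\ge0$ for the
Laplacian on $L^2(\mu)$ and $P_t=e^{-t\Delta}$.

Let $G$ be a compact abelian Lie group, possibly finite, which acts on $M$ by
isometries preserving $V$. Let $\Gamma$ be its dual group, written additively.
A function $f$ has isotypical components $f_\gamma$, $\gamma\in\Gamma$, with
$f_\gamma(gy)=\gamma(g)f_\gamma(y)$. Let $\cP$ be the space of smooth functions
with finitely many nonzero components. It is stable under $P_t$. It contains
all eigenfunctions of $\Delta$, so it is dense in the Sobolev space $H^1(M)$.

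Fix a bicharacter $\sigma:\Gamma\times\Gamma\to\T$. The unitaries
$U_\gamma\delta_\eta=\sigma(\gamma,\eta)\delta_{\gamma+\eta}$ on
$\ell^2(\Gamma)$ satisfy $U_\gamma U_\eta=\sigma(\gamma,\eta)U_{\gamma+\eta}$.
They generate a von Neumann algebra $\cN_\sigma$, with a faithful trace $\tau$
and a trace preserving action $\alpha$ of $G$ given by
\[
 \tau(U_\gamma)=\delta_{\gamma,0},\qquad \alpha_g(U_\gamma)=\gamma(g)U_\gamma .
\]
The fixed points of $\alpha$ are the scalars. Following \cite{CDV}, we send
$f\in\cP$ to the $\cN_\sigma$-valued function
$\pi_\sigma(f)=\sum_\gamma f_\gamma U_\gamma$. Under this map the pointwise
product and adjoint correspond to
\begin{equation}\label{eq:product}
 f\times_\sigma h=\sum_{\gamma,\eta}\sigma(\gamma,\eta)f_\gamma h_\eta,\qquad
 f^\star=\sum_\gamma\sigma(\gamma,\gamma)\overline{f_\gamma}.
\end{equation}

\begin{defn}
The algebra $L^\infty(M_\sigma)$ is the von Neumann subalgebra of
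$L^\infty(M)\,\overline\otimes\,\cN_\sigma$ generated by $\pi_\sigma(\cP)$,
with the trace $\tau_M(x)=\int_M\tau(x(y))\,d\mu(y)$. The associated
noncommutative $L^p$ spaces are denoted by $L^p(M_\sigma)$.
\end{defn}

We have $\tau_M(\pi_\sigma f)=\int f\,d\mu$, and $\pi_\sigma$ extends to a
unitary $L^2(M)\to L^2(M_\sigma)$. We use it to carry $H^1$, $\Delta$, $P_t$
and $\cE$ over to $M_\sigma$. Then $P_t$ acts as $P_t\otimes\mathrm{id}$. By
Kaplansky's theorem, $\pi_\sigma(\cP)$ is dense in $L^p(M_\sigma)$ for
$p<\infty$.

\begin{eg}[Connes--Landi spheres]
Let $\T^k$ rotate the complex coordinates of $S^{2k-1}\subset\C^k$ or of
$S^{2k}\subset\C^k\oplus\R$. For a real skew symmetric matrix
$\Theta=(\theta_{ij})$ put $\sigma(r,l)=e^{\pi i\langle r,\Theta l\rangle}$.
The deformation is $S^n_\Theta$, whose coordinates satisfy
$z_i\times_\sigma z_j=e^{2\pi i\theta_{ij}}z_j\times_\sigma z_i$.
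\end{eg}

\begin{eg}[Anticommuting coordinates]
Let $G=\{\pm1\}^{n+1}$ change the signs of the coordinates of $S^n$, and put
$\sigma(r,l)=(-1)^{\sum_{i>j}r_il_j}$. The deformed coordinates are
self-adjoint and anticommute. This is the twisted real sphere of \cite{Banica}.
\end{eg}

\subsection{Entropy}
For $x\in L^2(M_\sigma)$ put $|x|=(x^*x)^{1/2}$ and
\[
 \Ent(|x|^2)=\tau_M(|x|^2\log|x|^2)-\|x\|_2^2\log\|x\|_2^2\in[0,\infty].
\]

\begin{defn}
The logarithmic Sobolev constant $C(M_\sigma)$ is the least $C$ such that
\eqref{eq:LSI} holds for all $x\in H^1(M_\sigma)$. For $\sigma=1$ we write
$C(M)$.
\end{defn}

We recall two estimates that hold in any finite tracial algebra. If $\psi$ is
Lipschitz and $a,a'$ are self-adjoint, then
\begin{equation}\label{eq:lip}
 \|\psi(a)-\psi(a')\|_2\le\operatorname{Lip}(\psi)\,\|a-a'\|_2 .
\end{equation}
Indeed, the squares of the two norms are the integrals of
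$|\psi(s)-\psi(t)|^2$ and $|s-t|^2$ against the joint spectral measure, at the
vector $1$, of left multiplication by $a$ and right multiplication by $a'$.
Taking $\psi(s)=|s|$ and
$a=\left(\begin{smallmatrix}0&b\\ b^*&0\end{smallmatrix}\right)$ gives the
Araki--Yamagami inequality \cite{AY}
\begin{equation}\label{eq:AY}
 \big\||b|-|b'|\big\|_2^2+\big\||b^*|-|b'^*|\big\|_2^2\le2\|b-b'\|_2^2 .
\end{equation}
On $[0,\infty)$ the function $s^2\log s^2$ is the increasing limit of the
bounded Lipschitz functions $\min(s^2\log s^2,j)$. By \eqref{eq:lip} and
\eqref{eq:AY}, the entropy is therefore lower semicontinuous on $L^2$. Hence it
suffices to check \eqref{eq:LSI} on a dense subspace of $H^1$, such as
$\pi_\sigma(\cP)$.

\subsection{Reduction to matrix-valued functions}

\begin{defn}\label{defn:model}
A \emph{matrix model} consists of a finite subgroup $F\subset G$, a unital
$*$-subalgebra $\cN\subset M_N(\C)$ with the normalized trace $\tau$, and a
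trace preserving action $\alpha$ of $F$ on $\cN$ whose fixed points are the
scalars. A function $b:M\to\cN$ has \emph{weight} $\chi\in\widehat F$ if
\[
 b(gy)=\chi(g)\,\alpha_g(b(y)),\qquad g\in F,\ y\in M.
\]
It is \emph{equivariant} if it has trivial weight.
\end{defn}

In a matrix model, derivatives and $P_t$ act entrywise. Norms and entropies are
taken with respect to $\tau_M=\int\tau\,d\mu$, and we write
\[
 \langle b,b'\rangle=\tau_M(b^*b'),\qquad
 \cE(b,b')=\int_M\sum_a\tau(\nabla_ab^*\,\nabla_ab')\,d\mu,\qquad
 \cE(b)=\cE(b,b).
\]
Here $\nabla_a$ is the derivative along the vector $e_a$ of a local orthonormal
frame. We say that the model satisfies $\mathrm{LSI}(C)$ if \eqref{eq:LSI}
holds for every equivariant $x\in H^1(M;\cN)$.

\begin{prop}\label{prop:reduction}\mbox{}
\begin{enumerate}[(1)]
\item Suppose that $\sigma^k=1$, and let $F=\{g\in G:g^k=1\}$. There are a
matrix model with group $F$ and a unitary $\pi'$ from $L^2(M)$ onto its
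equivariant $L^2$ functions, commuting with $\Delta$, such that $|\pi'f|$ and
$|\pi_\sigma f|$ have the same distribution for all $f\in\cP$. In particular,
$C(M_\sigma)\le C$ if and only if this model satisfies $\mathrm{LSI}(C)$.
\item For $f\in\cP$ and a continuous function $\psi$, the number
$\tau_M(\psi(|\pi_\sigma f|^2))$ is continuous in $\sigma$, for the topology of
pointwise convergence. The bicharacters of finite order are dense in this
topology.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The bicharacter descends to the finite group $\Gamma/k\Gamma=\widehat F$.
Let $\cN$ be the corresponding twisted group algebra, acting on
$\ell^2(\widehat F)$, and put $\pi'f=\sum_\gamma f_\gamma U_{[\gamma]}$. This
map also turns \eqref{eq:product} into the pointwise product and adjoint.
Moreover $\tau_M(\pi'f)=\int f\,d\mu$, since $\int f_\gamma\,d\mu=0$ for
$\gamma\ne0$. Hence $|\pi'f|^2$ and $|\pi_\sigma f|^2$ have the same moments,
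namely
\begin{equation}\label{eq:moments}
 \int_M(f^\star\times_\sigma f)^{\times_\sigma j}\,d\mu,\qquad j\ge0 .
\end{equation}
Both are bounded, so they have the same distribution. A function
$\sum_{\delta\in\widehat F}x_\delta U_\delta$ is equivariant exactly when
$x_\delta(gy)=\delta(g)x_\delta(y)$ for $g\in F$, and it is then the image of
$\sum_\delta x_\delta$. Thus $\pi'$ is onto. The last assertion follows from
the density of $\cP$ in $H^1$.

(2) The moments \eqref{eq:moments} are continuous in $\sigma$, and
$\|\pi_\sigma f\|_\infty\le\sum_\gamma\|f_\gamma\|_\infty$ for all $\sigma$.
Now approximate $\psi$ uniformly by polynomials. Finally, $\Gamma$ is finitely
generated, so its bicharacters form a compact abelian Lie group. In such a
group the elements of finite order are dense.
\end{proof}

\begin{cor}\label{cor:reduction}
Suppose that every matrix model satisfies $\mathrm{LSI}(C)$. Then for every
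bicharacter $\sigma$ we have $C(M_\sigma)\le C$, and
\begin{equation}\label{eq:hyp}
 \|P_tx\|_q\le\|x\|_p,\qquad x\in L^p(M_\sigma),\quad
 1<p\le q\le1+(p-1)e^{4t/C}.
\end{equation}
\end{cor}

\begin{proof}
By Proposition \ref{prop:gross}, inequality \eqref{eq:hyp} holds for continuous
equivariant functions in every matrix model. By Proposition
\ref{prop:reduction}(1), both \eqref{eq:LSI} and \eqref{eq:hyp} hold on
$\pi_\sigma(\cP)$ when $\sigma$ has finite order. By Proposition
\ref{prop:reduction}(2) they hold on $\pi_\sigma(\cP)$ for all $\sigma$. They
extend by density.
\end{proof}

\section{Functional calculus for matrix-valued functions}\label{sec:calc}

Throughout this section and the next we fix a matrix model.

\subsection{Divided differences}
For a positive definite matrix $a$, let $L_a$ and $R_a$ be left and right
multiplication by $a$. They are commuting positive operators on the
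Hilbert--Schmidt space. For a smooth real function $\psi$ on $(0,\infty)$ put
\[
 \psi^{[1]}(s,t)=\int_0^1\psi'\big(rs+(1-r)t\big)\,dr ,
\]
which equals $(\psi(s)-\psi(t))/(s-t)$ when $s\ne t$. Let $u:M\to\cN$ be smooth
and positive definite. The Daleckii--Krein formula \cite[Chapter V]{Bhatia}
states that
\begin{equation}\label{eq:DK}
 \nabla_a\psi(u)=\psi^{[1]}(L_u,R_u)\nabla_au .
\end{equation}
Define a positive measure $\nu_u$ of mass $\cE(u)$ on $(0,\infty)^2$ by
\[
 \int k\,d\nu_u=\int_M\sum_a\tau\big(\nabla_au\;k(L_u,R_u)\nabla_au\big)\,d\mu .
\]
Then \eqref{eq:DK} gives
\begin{equation}\label{eq:chain}
 \cE(\varphi(u),\psi(u))=\int\varphi^{[1]}\psi^{[1]}\,d\nu_u .
\end{equation}

\subsection{The logarithmic potential}
We introduce
\[
 \ell(s,t)=2\int_0^1\log\big(rs+(1-r)t\big)\,dr,\qquad W_a=\ell(L_a,R_a).
\]
The divided difference of $2s\log s$ is $2+\ell$. We have
$W_{ca}=W_a+2\log c$ for $c>0$, and $W_ab=2b\log a$ if $b$ commutes with $a$.

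The next lemma is an entropy version of the Hessian estimate behind the
convexity inequality of Ball, Carlen and Lieb \cite{BCL}. A related comparison,
for Fourier coefficients in crossed products, appears in \cite{Yao2}.

\begin{lem}\label{lem:log}
Let $u,b:M\to\cN$ be continuous, with $u$ positive definite and $b\neq0$. Then
\begin{equation}\label{eq:log}
 \langle b,W_ub\rangle\le\Ent(|b|^2)+\|b\|_2^2\log\|u\|_2^2 .
\end{equation}
\end{lem}

\begin{proof}
By scaling we may assume that $\|u\|_2=\|b\|_2=1$. We work at a fixed point of
$M$. Concavity of the logarithm gives
\[
 \ell(s,t)\le2\log\frac{s+t}2\le\log\frac{s^2+t^2}2 .
\]
Hence $W_u\le\log T$, where $T=\frac12(L_{u^2}+R_{u^2})$.

Write $b=\sum_{i=1}^Ns_i\,\xi_i\eta_i^*$, with $s_i\ge0$ and orthonormal bases
$(\xi_i)$, $(\eta_i)$ of $\C^N$. The matrices $E_i=\xi_i\eta_i^*$ are
orthonormal for $\Tr$, and
\[
 \Tr(E_i^*\,TE_j)=\delta_{ij}m_i,\qquad
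 m_i=\tfrac12\big(\langle\xi_i,u^2\xi_i\rangle+\langle\eta_i,u^2\eta_i\rangle\big).
\]
So the compression of $T$ to the span of the $E_i$ is diagonal, and
$\sum_im_i=\Tr u^2$. The logarithm is operator concave, so
$J^*(\log T)J\le\log(J^*TJ)$ for every isometry $J$ \cite[Chapter V]{Bhatia}.
Since $b$ lies in the span of the $E_i$, we obtain
\[
 \Tr(b^*W_ub)\le\sum_is_i^2\log m_i\le\sum_i\big(s_i^2\log s_i^2-s_i^2+m_i\big).
\]
The second step is the inequality $\log r\le r-1$. Therefore
\[
 \tau(b^*W_ub)\le\tau(|b|^2\log|b|^2)-\tau(|b|^2)+\tau(u^2).
\]
After integration over $M$ the last two terms cancel.
\end{proof}

\subsection{Taking the modulus}

\begin{lem}\label{lem:modulus}
Let $b\in H^1(M;\cN)$ have weight $\chi$. Then $|b|$ and $|b^*|$ are
equivariant, belong to $H^1$, and have the same distribution. Moreover
\begin{equation}\label{eq:modulus}
 \cE(|b|)+\cE(|b^*|)\le2\,\cE(b).
\end{equation}
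\end{lem}

\begin{proof}
The factor $\chi(g)$ cancels in $b^*b$ and in $bb^*$, and these two matrices
have the same eigenvalues. By \eqref{eq:AY}, the map $b\mapsto(|b|,|b^*|)$ is
$\sqrt2$-Lipschitz between Euclidean spaces. Composition with such a map
preserves $H^1$ and multiplies the energy by at most $2$.
\end{proof}

\section{Extremal functions}\label{sec:ext}

\subsection{The Euler--Lagrange equation}
The following proposition is the matrix form of the first step of Rothaus's
method; compare \cite{Yao1}. It is proved in Appendix \ref{app:ext}.

\begin{prop}\label{prop:extremal}
Let $C>0$, and suppose that the model does not satisfy $\mathrm{LSI}(C)$. Then
there is a smooth, nonconstant, positive definite, equivariant function $u$
such that
\begin{equation}\label{eq:EL}
 C\Delta u=2u\log u ,
\end{equation}
and such that every nonzero self-adjoint equivariant $x\in H^1(M;\cN)$
satisfies
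\begin{equation}\label{eq:min}
 \Ent(|x|^2)+\|x\|_2^2\log\|u\|_2^2\le C\,\cE(x).
\end{equation}
\end{prop}

For the rest of this section we fix such $C$ and $u$, and put $E=\cE(u)>0$. For
smooth $b:M\to\cN$ define the Hermitian form
\[
 \cQ(b)=C\,\cE(b)-\langle b,W_ub\rangle .
\]

\subsection{Positivity of the form $\cQ$}

\begin{prop}\label{prop:positive}
If $b$ is smooth and has weight $\chi$ for some $\chi\in\widehat F$, then
$\cQ(b)\ge0$.
\end{prop}

\begin{proof}
Assume that $b\ne0$. Apply \eqref{eq:min} to $|b|$ and to $|b^*|$, and take the
average. By Lemma \ref{lem:modulus},
\[
 \Ent(|b|^2)+\|b\|_2^2\log\|u\|_2^2\le C\,\cE(b).
\]
By Lemma \ref{lem:log}, the left hand side is at least
$\langle b,W_ub\rangle$.
\end{proof}

From now on assume that $M$ is a submanifold of $\R^d$ with the induced metric,
and that the action of $G$ comes from an orthogonal representation on $\R^d$.
For a function $B=(B_1,\dots,B_d):M\to\C^d\otimes\cN$, we define $\cE(B)$,
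$\langle B,W_uB\rangle$ and $\cQ(B)$ by summing over the components. These sums
do not depend on the orthonormal basis of $\C^d$.

\begin{cor}\label{cor:vector}
If $B$ is smooth and $B(gy)=(g\otimes\alpha_g)B(y)$ for all $g\in F$, then
$\cQ(B)\ge0$.
\end{cor}

\begin{proof}
Since $F$ is abelian, $\C^d$ has an orthonormal basis of common eigenvectors
for $F$. In this basis each component of $B$ has a weight, so Proposition
\ref{prop:positive} applies to it.
\end{proof}

\subsection{Two consequences of the equation}
We regard the gradient $\nabla u=\sum_ae_a\otimes\nabla_au$ as a function
$M\to\R^d\otimes\cN$. It satisfies the hypothesis of Corollary
\ref{cor:vector}.

\begin{lem}\label{lem:identities}
We have
\begin{align}
 C\|\Delta u\|_2^2-\langle\nabla u,W_u\nabla u\rangle&=2E,\label{eq:first}\\
 \cQ(u\log u)&\le CE.\label{eq:second}
\end{align}
\end{lem}

\begin{proof}
Pair \eqref{eq:EL} with $\Delta u$ and use \eqref{eq:chain}. This gives
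\[
 C\|\Delta u\|_2^2=\cE(u,2u\log u)=\int(2+\ell)\,d\nu_u
 =2E+\langle\nabla u,W_u\nabla u\rangle ,
\]
which is \eqref{eq:first}.

Next let $v=u\log u$. It commutes with $u$, so by \eqref{eq:EL},
\[
 \langle v,W_uv\rangle=\big\langle u(\log u)^2,\,2u\log u\big\rangle
 =C\,\cE\big(u(\log u)^2,u\big).
\]
We now use the identity
\[
 (s\log s-t\log t)^2-(s-t)\big(s(\log s)^2-t(\log t)^2\big)=st(\log s-\log t)^2 .
\]
Together with \eqref{eq:chain} it yields
\[
 \cQ(v)=C\int st\Big(\frac{\log s-\log t}{s-t}\Big)^2d\nu_u(s,t),
\]
where the integrand is $1$ on the diagonal. The geometric mean of $s$ and $t$
is at most their logarithmic mean. So the integrand is at most $1$, and
\eqref{eq:second} follows.
\end{proof}

\section{Logarithmic Sobolev inequalities}\label{sec:main}

\subsection{Submanifolds of Euclidean space}
Let $u$ be as in Proposition \ref{prop:extremal}. For a symmetric $2$-tensor
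$S$ on $M$ write
$S[u]=\int\sum_{a,b}S(e_a,e_b)\,\tau(\nabla_au\,\nabla_bu)\,d\mu$. Expanding
$u$ in an orthonormal basis of the self-adjoint part of $\cN$, we may apply
scalar identities to it componentwise. The integrated Bochner formula gives
\begin{equation}\label{eq:bochner}
 \|\nabla^2u\|_2^2=\|\Delta u\|_2^2-(\Ric+\nabla^2V)[u].
\end{equation}
The derivative of the $\R^d\otimes\cN$-valued function $\nabla u$ along $e_a$
is given by the Gauss formula
\begin{equation}\label{eq:gauss}
 \partial_a(\nabla u)=\sum_be_b\otimes\nabla^2_{ab}u+\sum_b\II(e_a,e_b)\otimes\nabla_bu .
\end{equation}
The first sum is tangent to $M$ and the second is normal. Hence
$\cE(\nabla u)=\|\nabla^2u\|_2^2+\III[u]$. Combining this with
\eqref{eq:bochner} and \eqref{eq:first}, we find
\begin{equation}\label{eq:Qgrad}
 \cQ(\nabla u)=2E-C\,(\Ric+\nabla^2V-\III)[u].
\end{equation}

\begin{thm}\label{thm:BE}
Let $M\subset\R^d$ be a closed connected submanifold with a smooth probability
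measure $e^{-V}d\mathrm{vol}$. Suppose that $M$ and $V$ are invariant under an
orthogonal representation of a compact abelian Lie group $G$, and that
\[
 (\Ric+\nabla^2V-\III)(\xi,\xi)\ge K|\xi|^2,\qquad \xi\in TM,
\]
for some $K>0$. Then $C(M_\sigma)\le2/K$ for every bicharacter $\sigma$, and
\eqref{eq:hyp} holds with $C=2/K$.
\end{thm}

\begin{proof}
Let $C>2/K$, and suppose that some matrix model fails $\mathrm{LSI}(C)$. Then
\eqref{eq:Qgrad} gives $\cQ(\nabla u)\le(2-CK)E<0$, which contradicts Corollary
\ref{cor:vector}. Letting $C$ decrease to $2/K$, we see that every model
satisfies $\mathrm{LSI}(2/K)$. Now apply Corollary \ref{cor:reduction}.
\end{proof}

\begin{eg}
On the unit sphere $S^n$ we have $\Ric=n-1$ and $\III=1$. Thus every
deformation of $S^{n_1}\times\dots\times S^{n_k}$ along a group of rotations
preserving the factors, with all $n_j\ge3$, has constant at most
$2/(\min_jn_j-2)$. This bound does not depend on the number of factors, even
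when $\sigma$ couples them.
\end{eg}

\subsection{Spheres}
Now let $M=S^n\subset\R^{n+1}$, $n\ge1$, with $V$ constant. To reach the sharp
constant we add a normal component to the gradient. For a smooth self-adjoint
equivariant function $w$ put
\[
 B(y)=\nabla u(y)+y\otimes w(y).
\]
This function also satisfies the hypothesis of Corollary \ref{cor:vector}.

\begin{lem}\label{lem:sphere}
With this notation,
\begin{equation}\label{eq:QB}
 \cQ(B)=\big(2-C(n-2)\big)E+C\big(n\|w\|_2^2-4\langle\Delta u,w\rangle\big)+\cQ(w).
\end{equation}
\end{lem}

\begin{proof}
On the unit sphere $\II(e_a,e_b)=-\delta_{ab}\,y$ and $\partial_ay=e_a$. So
\eqref{eq:gauss} gives
\[
 \partial_aB=\sum_be_b\otimes\big(\nabla^2_{ab}u+\delta_{ab}w\big)
 +y\otimes\big(\nabla_aw-\nabla_au\big).
\]
We use $\sum_a\nabla^2_{aa}u=-\Delta u$, $\cE(u,w)=\langle\Delta u,w\rangle$
and \eqref{eq:bochner} to compute
\begin{align*}
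 \cE(B)&=\|\nabla^2u\|_2^2-2\langle\Delta u,w\rangle+n\|w\|_2^2+\cE(w-u)\\
 &=\|\Delta u\|_2^2-(n-2)E+n\|w\|_2^2-4\langle\Delta u,w\rangle+\cE(w).
\end{align*}
Since $y$ is a unit vector orthogonal to the tangent space,
\[
 \langle B,W_uB\rangle=\langle\nabla u,W_u\nabla u\rangle+\langle w,W_uw\rangle .
\]
Subtract this from $C\,\cE(B)$ and apply \eqref{eq:first}.
\end{proof}

\begin{thm}\label{thm:sphere}
Let $n\ge1$, let $G$ be a closed abelian subgroup of $O(n+1)$, and let $\sigma$
be a bicharacter of its dual. Then
\[
 C(S^n_\sigma)=\frac2n .
\]
For $1<p\le q<\infty$, the operator $P_t$ is a contraction from
$L^p(S^n_\sigma)$ to $L^q(S^n_\sigma)$ if and only if
$e^{-2nt}\le(p-1)/(q-1)$. In particular, this holds for all Connes--Landi
spheres.
\end{thm}

\begin{proof}
Let $C>2/n$, and suppose that some matrix model fails $\mathrm{LSI}(C)$. Take
$u$ as in Proposition \ref{prop:extremal}, and choose
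\[
 w=\frac1n\Delta u=\frac2{Cn}\,u\log u .
\]
The first nonzero eigenvalue of $\Delta$ on $S^n$ is $n$, so
$\|\Delta u\|_2^2\ge nE$. Therefore
\[
 n\|w\|_2^2-4\langle\Delta u,w\rangle=-\frac3n\|\Delta u\|_2^2\le-3E .
\]
Since $2/(Cn)<1$, inequality \eqref{eq:second} gives $\cQ(w)\le CE$. Inserting
both estimates in \eqref{eq:QB}, we obtain
\[
 \cQ(B)\le\big(2-C(n-2)-3C+C\big)E=(2-Cn)E<0 .
\]
This contradicts Corollary \ref{cor:vector}. Hence every matrix model satisfies
$\mathrm{LSI}(2/n)$. Corollary \ref{cor:reduction} now gives
$C(S^n_\sigma)\le2/n$, and shows that the condition on $t$ is sufficient.

It remains to prove optimality. The linear functions on $S^n$ lie in $\cP$ and
are stable under the involution in \eqref{eq:product}. So there is a bounded
self-adjoint $h\in L^\infty(S^n_\sigma)$ with $\Delta h=nh$, $\tau_M(h)=0$ and
$\|h\|_2=1$. Put $x=1+\varepsilon h$. Then $\cE(x)=n\varepsilon^2$ and
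$P_tx=1+\varepsilon e^{-nt}h$, while
\[
 \Ent(x^2)=2\varepsilon^2+O(\varepsilon^3),\qquad
 \|x\|_p=1+\tfrac{p-1}2\varepsilon^2+O(\varepsilon^3).
\]
Letting $\varepsilon\to0$ shows that $C(S^n_\sigma)\ge2/n$, and that
contractivity forces $(q-1)e^{-2nt}\le p-1$.
\end{proof}

An argument of Beckner \cite{Beckner} now gives the sharp inequalities that
interpolate between the Poincar\'e and logarithmic Sobolev inequalities.

\begin{cor}
For $1<p<2$ and $x\in H^1(S^n_\sigma)$ we have, with the best constant,
\[
 \|x\|_2^2-\|x\|_p^2\le\frac{2-p}n\,\cE(x).
\]
\end{cor}

\begin{proof}
Decompose $x=\sum_\lambda x_\lambda$ into eigenvectors of $\Delta$. Theorem
\ref{thm:sphere} with $e^{-2nt}=p-1$ gives
\[
 \|x\|_p^2\ge\|P_tx\|_2^2=\sum_\lambda(p-1)^{\lambda/n}\|x_\lambda\|_2^2 .
\]
Each eigenvalue is either $0$ or at least $n$, so
$1-(p-1)^{\lambda/n}\le(2-p)\lambda/n$. This proves the inequality. The
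elements $1+\varepsilon h$ show that the constant is optimal.
\end{proof}

\section{Comparison with the undeformed manifold}\label{sec:comp}

We now show that the constant is not preserved by deformation in general. Let
$N\ge3$ be odd, and consider on $\Z^2$ the bicharacters
\[
 \sigma_\theta(r,l)=e^{\pi i\theta(r_1l_2-r_2l_1)} .
\]
For $\theta=2/N$ the bicharacter descends to $(\Z/N)^2$. This group is dual to
$F=(\frac1N\Z)^2/\Z^2\subset\T^2$. Since $N$ is odd, the corresponding twisted
group algebra $\cN$ has trivial center. It has dimension $N^2$, so
$\cN\cong M_N(\C)$.

Let $X\cong\C P^{N-1}$ be the manifold of minimal projections $e\in\cN$, with
the Fubini--Study metric normalized by $\Ric=1$. The group $F$ acts on $X$
through $\alpha$, by isometries. The Bakry--\'Emery theorem gives $C(X)\le2$.
The entries of $e-\frac1N$ are first eigenfunctions on $X$, with eigenvalue $2$
\cite{BGM}. Hence the equivariant function $x_0(e)=\sqrt N\,e$ satisfies
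\begin{equation}\label{eq:x0}
 \|x_0\|_2=1,\qquad\Ent(x_0^2)=\log N,\qquad\cE(x_0)=2\Big(1-\frac1N\Big).
\end{equation}

To obtain an action of a connected group, give $\T^2=\R^2/\Z^2$ the metric
$(2\pi N)^2(dt_1^2+dt_2^2)$. Let $Y$ be the quotient of the Riemannian product
$X\times\T^2$ by the free action $(e,t)\mapsto(\alpha_g(e),t-g)$ of $F$. The
torus $\T^2$ acts on $Y$ by translation in $t$, and $\Ric\ge0$ on $Y$.

\begin{thm}\label{thm:counter}
For every odd $N\ge3$ the following hold.
\begin{enumerate}[(1)]
\item We have $C(X)\le2$, while the deformation of $X$ along $F$ satisfies
$C(X_{\sigma_{2/N}})\ge\frac12\log N$.
\item We have $C(Y)\le2$, while the deformation of $Y$ along $\T^2$ satisfies
$C(Y_{\sigma_\theta})\ge\frac13\log N$ for all $\theta$ in a neighborhood of
$2/N$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from \eqref{eq:x0} and Proposition \ref{prop:reduction}(1).

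For (2), note that $Y$ is a bundle with fiber $X$ over
$\T^2/F=(\R/2\pi\Z)^2$, and is locally a Riemannian product. The base has
constant $2$, by Weissler's theorem and tensorization \cite{Weissler,Gross}.
Given $f\in H^1(Y)$, let $\phi(t)$ be the $L^2$ norm of $f$ on the fiber over
$t$. Then $\Ent(|f|^2)$ is the average of the entropies on the fibers plus
$\Ent(\phi^2)$. The first term is at most twice the vertical energy of $f$. The
second is at most $2\cE(\phi)$, and $\cE(\phi)$ is at most the horizontal
energy of $f$. Hence $C(Y)\le2$.

Next put $c(t)=2\sin(\pi Nt_1)\sin(\pi Nt_2)$ on the fundamental domain
$[0,1/N]^2$, and define
\[
 x([e,t])=c(t)\,x_0(e),\qquad t\in[0,1/N]^2 .
\]
Since $c$ vanishes on the boundary, $x$ is a Lipschitz function on $Y$. It is
$F$-equivariant, because $[e,t+g]=[\alpha_g(e),t]$ for $g\in F$. The mean of
$c^2$ is $1$ and the mean of $|\nabla c|^2$ is $\frac12$. By \eqref{eq:x0},
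\[
 \Ent(x^2)=\log N+\Ent(c^2)\ge\log N,\qquad\cE(x)\le2+\tfrac12 .
\]
Proposition \ref{prop:reduction}(1) gives
$C(Y_{\sigma_{2/N}})\ge\frac25\log N$. Finally, $C(Y_\sigma)$ is the supremum
of $\Ent(|\pi_\sigma f|^2)/\cE(f)$ over nonconstant $f\in\cP$. So it is lower
semicontinuous in $\sigma$, by Proposition \ref{prop:reduction}(2).
\end{proof}

\begin{rem}
Up to scaling, $e\mapsto y=e-\frac1N$ is an equivariant isometric embedding of
$X$ in a Euclidean space, with $|y|$ constant and $\Delta y=2y$. The Gauss
equation then reads $\Ric=2-\III$, so $\III=\Ric=1$. Thus
$\Ric-(1-\varepsilon)\III=\varepsilon$ for every $N$. By Theorem
\ref{thm:counter}(1), Theorem \ref{thm:BE} becomes false if $\III$ is replaced
by $(1-\varepsilon)\III$ for any $\varepsilon>0$.
\end{rem}

\appendix

\section{Existence and regularity of extremal functions}\label{app:ext}

We prove Proposition \ref{prop:extremal}. Let $m$ be the infimum of
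\[
 J(x)=C\,\cE(x)-\Ent(x^2)
\]
over the self-adjoint equivariant $x\in H^1(M;\cN)$ with $\|x\|_2=1$. If
\eqref{eq:LSI} fails for an equivariant function $b$, then by Lemma
\ref{lem:modulus} it fails for $|b|$ or for $|b^*|$. Hence $m<0$.

\subsection*{Existence}
Since $\cN$ is finite dimensional, $H^1(M;\cN)$ embeds compactly in
$L^r(M;\cN)$ for some $r>2$. For $\|x\|_2=1$, Jensen's inequality and this
embedding give
\[
 \Ent(x^2)\le\frac r{r-2}\log\|x\|_r^2\le c_1+c_2\log(1+\cE(x)),
\]
with constants independent of $x$. So $m$ is finite, and minimizing sequences
are bounded in $H^1$. A subsequence converges weakly in $H^1$ and strongly in
$L^r$. The entropy is continuous on $L^r$, because $|s^2\log s^2|$ is bounded
by a multiple of $1+|s|^r$. Thus the infimum is attained at some $x$. By Lemma
\ref{lem:modulus} we may replace $x$ by $|x|$, and so assume that $x\ge0$. The
only constant equivariant functions are scalars, on which $J=0$. Hence $x$ is
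not constant.

\subsection*{The equation}
The function $s^2\log s^2$ is $C^1$ on $\R$, and its derivative
$4s\log|s|+2s$ is bounded by a multiple of $1+|s|^{r-1}$. We may therefore
differentiate $J$ in self-adjoint equivariant directions. The Lagrange
multiplier is found by testing against $x$, and we obtain
\[
 C\Delta x=2x\log x+mx
\]
against all such directions. Both sides are self-adjoint and equivariant.
Averaging test functions over $F$ shows that the equation holds in the sense of
distributions.

Put $u=e^{m/2}x$. Then \eqref{eq:EL} holds and $\log\|u\|_2^2=m$. Inequality
\eqref{eq:min} is now the definition of $m$, extended by homogeneity.

\subsection*{Regularity}
For every $\varepsilon>0$, the norm of the matrix $u\log u$ is bounded by a
multiple of $1+\|u(y)\|^{1+\varepsilon}$. The usual iteration of elliptic $L^p$
estimates, applied to the entries of $u$, gives $u\in W^{2,p}$ for all
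$p<\infty$. In particular, $u$ is $C^1$.

We claim that $u$ is positive definite. Fix a unit vector $\xi\in\C^N$ and put
$\phi=\langle\xi,u\xi\rangle\ge0$. The matrix $\int u\,d\mu$ is fixed by
$\alpha$, so it is a positive scalar. Hence $\phi$ is not identically zero, and
$\phi_t=P_t\phi$ is strictly positive for $t>0$. Jensen's inequality for the
convex function $s\log s$, applied to the spectral measure of $u(y)$, gives
$C\Delta\phi\ge2\phi\log\phi$. Applying it again to the heat kernel, we get
\[
 \partial_t\phi_t=-P_t\Delta\phi\le-\frac2C\,P_t(\phi\log\phi)
 \le-\frac2C\,\phi_t\log\phi_t .
\]
Thus $e^{2t/C}\log\phi_t$ is nonincreasing for $t>0$. Letting $t\to0$ yields
$\log\phi\ge e^{2/C}\log\phi_1$, so $\phi>0$ everywhere. This proves the claim.

The map $a\mapsto a\log a$ is smooth on positive definite matrices. Schauder
estimates applied to \eqref{eq:EL} now show that $u$ is smooth. \qed

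\section{From the logarithmic Sobolev inequality to hypercontractivity}

This is Gross's argument \cite{Gross}; for noncommutative versions see
\cite{OZ}.

\begin{prop}\label{prop:gross}
Suppose that a matrix model satisfies $\mathrm{LSI}(C)$. Then
$\|P_tx\|_q\le\|x\|_p$ for every continuous equivariant $x$, whenever
$1<p\le q\le1+(p-1)e^{4t/C}$.
\end{prop}

\begin{proof}
Since $L^q$ norms increase with $q$, we may take $q=q(t)=1+(p-1)e^{4t/C}$.

Assume first that $x$ is positive definite. Then $x_t=P_tx$ is smooth, positive
definite and equivariant for $t>0$, and it converges uniformly to $x$ as
$t\to0$. Differentiation gives
\[
 \|x_t\|_q^q\,\frac d{dt}\log\|x_t\|_{q}
 =\frac{q'}{q^2}\Ent(x_t^q)-\cE(x_t,x_t^{q-1}).
\]
By the Cauchy--Schwarz inequality in the integral defining divided differences,
\[
 \Big(\frac{a^{q/2}-b^{q/2}}{a-b}\Big)^2
 \le\frac{q^2}{4(q-1)}\,\frac{a^{q-1}-b^{q-1}}{a-b},\qquad a,b>0 .
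\]
So \eqref{eq:chain} gives
$\cE(x_t,x_t^{q-1})\ge4(q-1)q^{-2}\,\cE(x_t^{q/2})$. Now apply
$\mathrm{LSI}(C)$ to $x_t^{q/2}$, and use $Cq'=4(q-1)$. It follows that
$\|x_t\|_{q(t)}$ is nonincreasing. This proves the result for positive definite
$x$. Replacing $x$ by $x+\varepsilon$ extends it to $x\ge0$.

For general $x$, the function
$\left(\begin{smallmatrix}|x^*|&x\\ x^*&|x|\end{smallmatrix}\right)$ is
positive semidefinite, and $P_t$ preserves this property. Hence at each point
of $M$ we have $P_tx=(P_t|x^*|)^{1/2}\,k\,(P_t|x|)^{1/2}$ for some contraction
$k$. H\"older's inequality and the positive case give
\[
 \|P_tx\|_q\le\big\|P_t|x^*|\big\|_q^{1/2}\,\big\|P_t|x|\big\|_q^{1/2}\le\|x\|_p .
 \qedhere
\]
\end{proof}

\end{document}
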